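\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newtheorem{lcor}[lthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\1}{\mathbf{1}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Gm}{\hat{\mathbf{G}}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\chx}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}

\title{The $p$-adic Kronecker limit formula for all elliptic curves}
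\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhao proved a $p$-adic analogue of Kronecker's first limit formula for the Bernoulli--Hurwitz zeta function of an ordinary elliptic curve over $W(\bar{\F}_p)$, with $p\ge5$. We prove the formula for every prime $p$ and every elliptic curve over $\C_p$. In the supersingular case it reads
$\zeta_{p,E}(s)=(1-p^{-2})\big[\frac1{s-1}+\gamma_p-\frac1{12}\log_p\Delta\big]+O(s-1)$.
We deduce it from a limit formula, with arbitrary locally constant twist, for any one-dimensional formal group of finite height: the Euler constant of every such group is the constant $\gamma_p$ of the Kubota--Leopoldt zeta function. In place of $\qq$-expansions, the proof uses the zeros of the binomial polynomials of the formal group. As an application we obtain a second-order von Staudt--Clausen theorem for Bernoulli--Hurwitz numbers at supersingular primes.
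\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $p$ be a prime, let $E$ be an elliptic curve over $\C_p$, and let $\omega=dz$ be a nonzero invariant differential on $E$. Attached to $(E,\omega)$ are the discriminant $\Delta(E,\omega)$, the Weierstrass function $\wp$, and the Weierstrass zeta function $Z$, which is the odd formal primitive of $-\wp\,dz$. The Bernoulli--Hurwitz numbers $\BH_k=\BH_k(E,\omega)$ are defined by
\begin{equation}\label{eq:BH}
zZ(z)=1-\sum_{k\ge1}\BH_k\frac{z^k}{k!};
\end{equation}
they vanish unless $k$ is even and at least $4$ \cite{Ka75}.

At ordinary primes these numbers were interpolated by Katz \cite{Ka77a} and Lichtenbaum \cite{Li}. For CM curves at supersingular primes, interpolation is due to Katz \cite{Ka77b,Ka81}, Boxall \cite{Box} and Schneider--Teitelbaum \cite{ST}. The underlying Fourier theory has been extended to all $p$-divisible groups by Graham--van Hoften--Howe \cite{GHH} and Kings--Sprang \cite{KS}, and \cite{GHH} constructs an Eisenstein distribution for every curve with good reduction. The resulting zeta function has a pole at $s=1$. When $p\ge 5$ and $E$ is an ordinary curve over $W=W(\bar\F_p)$, Zhao \cite[\S\S6--7]{Zh} determined both the residue and the constant term at this pole. Our purpose is to do so with no hypothesis on $E$ or $p$.

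We first define the zeta function. Let $\cO$ be the ring of integers of $\C_p$ and $\fm$ its maximal ideal. The curve $E$ has a Weierstrass model over $\cO$ with good or multiplicative reduction. Let $G$ be its formal group, viewed as the open unit disc with coordinate $w$. Its height $h$ is $2$ if the reduction is supersingular and $1$ otherwise. The $p$-adic periods of $\omega$ form a free $\Z_p$-module of rank $h$,
\[
\Lambda=\{x\in\C_p:\ e^{xz}\in\cO[[w]]\}.
\]
The series \eqref{eq:BH} extends to an analytic function on $G$, and so is the Fourier transform of a locally analytic distribution $\beta_E$ on $\Lambda$ (see \S\ref{sec:construction}). Fix a homomorphism $\chx{\cdot}\colon\C_p^\times\to1+\fm$ which is the identity on $1+\fm$ and has $\chx p=1$. Put $\tau(x)=x/\chx x$; this is a locally constant extension of the Teichm\"uller character. For $i\in\Z$ and $s\in\Z_p\setminus\{1\}$, set
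\begin{equation}\label{eq:zetaE}
\zeta_{p,E}(s,\tau^i)=\frac1{s-1}\int_{\Lambda\setminus p\Lambda}\tau^i(x)\chx x^{1-s}\,\beta_E(x),\qquad \zeta_{p,E}(s)=\zeta_{p,E}(s,\tau^0).
\end{equation}

\subsection{Main results}

Define $\gamma_p$ by the expansion $\zeta_p(s)=(1-1/p)\big[\frac1{s-1}+\gamma_p\big]+O(s-1)$ of the Kubota--Leopoldt zeta function. For a finite subgroup $H\subset E$, let $\omega_H$ be the differential on $E/H$ which pulls back to $\omega$.

\begin{lthm}[\S\ref{subsec:interpolE}, \S\ref{subsec:elliptic-limit}]\label{thm:A}
Let $p$ be any prime and $E$ any elliptic curve over $\C_p$. Put $H=G[p]$ and $q=\#H=p^h$.
\begin{enumerate}
\item[(i)] We have the first limit formula
\begin{equation}\label{eq:FLF}
\zeta_{p,E}(s)=\Big(1-\frac1q\Big)\Big[\frac1{s-1}+\gamma_p\Big]-\frac1{12q}\log_p\frac{\Delta(E,\omega)^q}{\Delta(E/H,\omega_H)}+O(s-1).
\end{equation}
\item[(ii)] For $k\ge3$,
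\[
\zeta_{p,E}(1-k,\tau^k)=\frac{\BH_k(E,\omega)-q^{-1}\BH_k(E/H,\omega_H)}{k}.
\]
The value for $k=1$ is $0$, and the value for $k=2$ is $-q^{-1}\sum_{0\ne P\in H}\wp(P)$.
\item[(iii)] Let $D_H=\prod_{0\ne P\in H}(\wp-\wp(P))$. For $k\ge1$,
\[
\zeta_{p,E}(1+k,\tau^{-k})=\frac{(-1)^{k-1}}{8q^2(k-1)!}\Res\big(z^{k-1}(\log_pD_H)^2\,\omega\big),
\]
where $\Res$ is the coefficient of $dw/w$ on an annulus $r\le|w|<1$ with $r$ close to $1$.
\end{enumerate}
In particular, if $E$ has supersingular reduction, then $\zeta_{p,E}(1-k,\tau^k)=(1-p^{k-2})\BH_k/k$ for all $k\ge1$, and
\begin{equation}\label{eq:FLFss}
\zeta_{p,E}(s)=\Big(1-\frac1{p^2}\Big)\Big[\frac1{s-1}+\gamma_p-\frac1{12}\log_p\Delta(E,\omega)\Big]+O(s-1).
\end{equation}
\end{lthm}

\begin{rem}
Suppose $p\ge5$, $E$ is ordinary over $W$, and $\omega$ generates the differentials over $W$. Then $\Lambda=\Omega\Z_p$, where $\Omega\in W^\times$ is the period used in \cite{Zh}. The zeta function of \cite{Zh} equals $\Omega\,\tau(\Omega)^{-i}\chx\Omega^{s-1}\zeta_{p,E}(s,\tau^i)$, because by (ii) the two agree at $s=1-k$ for all $k\ge3$ with $k\equiv i\bmod p-1$. In this case \eqref{eq:FLF} is therefore Zhao's formula, whose term $\log_p\Omega$ comes from $\chx\Omega^{s-1}$.
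\end{rem}

The supersingular lattices $\Lambda$ move in continuous families, so it is not evident that \eqref{eq:FLFss} should contain a universal constant, still less the one belonging to $\Gm$. Our second result shows that this happens for every formal group.

Let $G$ be any one-dimensional commutative formal group over $\cO$ of finite height. Define $w,z,\Lambda$ as above, put $\partial=d/dz$, and let $A$ be the ring of analytic functions on the disc $G$. A \emph{logarithmic coordinate} is a function $\ell\in\log_pw+A$ on $G\setminus\{0\}$ such that $\ell-\log_pz$ tends to $0$ at the origin. Let $\beta_\ell$ be the distribution on $\Lambda$ with Fourier transform $z\,\partial\ell\in A$. For a locally constant function $\phi\colon\Lambda\to\C_p$ with $\phi(0)=0$, put
\[
\zeta_\ell(s,\phi)=\frac1{s-1}\int_\Lambda\phi(x)\chx x^{1-s}\,\beta_\ell(x).
\]
The torsion subgroup of $G$ is the character group of $\Lambda$, so $\phi$ has Fourier coefficients $\hat\phi(P)$ indexed by the torsion points $P$. For $j\ge1$, let $\partial^{-j}\ell$ be any $j$-fold primitive of $\ell$ in $\frac{z^j}{j!}\log_pw+A$. For every $k\in\Z$, we understand $\partial^k\ell(0)$ as the constant term of the expansion of $\partial^k\ell$ in powers of $z$ and $\log_pz$.

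\begin{lthm}[Proposition \ref{prop:interpol}, Theorem \ref{thm:limit}]\label{thm:B}
For all $G$, $\ell$ and $\phi$ as above,
\begin{align}
\zeta_\ell(s,\phi)&=\hat\phi(0)\Big[\frac1{s-1}+\gamma_p\Big]-\sum_{P\ne0}\hat\phi(P)\,\ell(P)+O(s-1),\label{eq:B1}\\
\zeta_\ell(1-k,\phi\tau^k)&=-\sum_P\hat\phi(P)\,\partial^k\ell(P)\qquad(k\in\Z,\ k\ne0).\label{eq:B2}
\end{align}
\end{lthm}

For an elliptic curve we take for $\ell$ the logarithm of the $\sigma$-function. The numbers $\ell(P)$ are then logarithms of Klein forms (Remark \ref{rem:klein}). Thus \eqref{eq:B1} contains both the first limit formula and, when $\hat\phi(0)=0$, a second limit formula of $p$-power level.

Formula \eqref{eq:FLFss} has a consequence which involves no distributions.

\begin{lcor}[\S\ref{subsec:staudt}]\label{cor:C}
Let $E/\Q$ have good reduction at $p$ with $\#E(\F_p)=p+1$, and let $\omega$ be its N\'eron differential. As $k$ runs over the positive multiples of $p^2-1$, we have the $p$-adic estimate
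\[
\frac{\BH_k}{p^{kp/(p^2-1)}}=-\Big(1-\frac1{p^2}\Big)\Big[1+k\Big(\frac1{12}\log_p\Delta(E,\omega)-\gamma_p\Big)\Big]+O(k^2).
\]
\end{lcor}

\begin{rem}
The main new assertions are the constant terms in \eqref{eq:FLF} and \eqref{eq:B1}. The construction of the zeta function and its values at $s\le0$ are essentially contained in the works cited above; see Remark \ref{rem:mellin}. For $k<0$, formula \eqref{eq:B2} is a straightforward analogue of Coleman's polylogarithm formula \cite{Co}; see \cite{BKT} for elliptic polylogarithms. Kummer-type congruences for $\BH_k$ at supersingular primes are due to Katz and Chellali; see \cite{Ka81,BK}.
\end{rem}

\begin{rem}
Bannai--Furusho--Kobayashi \cite{BFK} and Andreatta--Iovita \cite{AI} prove $p$-adic Kronecker limit formulas for CM curves which apply at non-split primes. The former concerns Eisenstein--Kronecker series defined as Coleman functions, and the latter a special value of a different $p$-adic $L$-function. We know of no earlier computation of the constant term at the pole in height greater than one, even for CM curves.
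\end{rem}

We now describe the method. Regularizing by an auxiliary integer multiplies the zeta function by a factor which vanishes at $s=1$, so the usual computation with elliptic units detects only the residue. Zhao reaches the constant term through the $\qq$-expansion principle on the Igusa tower, which has no supersingular points. We work instead with the polynomials $C_N(y)$ defined by $e^{yz}=\sum_NC_N(y)w^N$, which are studied in \cite{ST} and are the binomial polynomials when $G=\Gm$. We show that integration against $\beta_{\log_pw}$ is the limit of averaging over the zeros of $C_N(-y)$ as $N\to0$ $p$-adically. This is a Volkenborn integral for $G$. The integral of a logarithm is then governed by the leading coefficient of $C_N$. That coefficient is $1/N!$ whatever $G$ is, and it is the source of $\gamma_p$. The perturbation argument in the exponent $N$ is in the spirit of Dwork's treatment of the $p$-adic gamma function \cite{Boy}.

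\subsection{Organization}
In \S\ref{sec:construction} we construct the distributions, proving the part of $p$-adic Fourier theory that we use. The integers $s\ne1$ are treated in \S\ref{sec:interpol}. In \S\ref{sec:zeros} we study the polynomials $C_N$, and in \S\ref{sec:limit} we prove the limit formulas, Theorem \ref{thm:A}(iii) and Corollary \ref{cor:C}. Appendix \ref{app} recalls a classical product formula for division values.

\subsection{Notation}
We normalize $|p|=1/p$ and $\log_pp=0$. The symbol $O(a)$ denotes a quantity of absolute value at most a constant times $|a|$. The indicator function of a set $S$ is $\1_S$. Addition of points of $G$ means the formal group law, and $F_P$ denotes the translate $Q\mapsto F(Q+P)$ of a function $F$. A unit of $A$ is a constant times a function with values in $1+\fm$, so its logarithm lies in $A$. Every element of $A$ has a primitive in $A$ with respect to $\partial$.

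\section{Construction of the distributions}\label{sec:construction}

Let $G$ be a one-dimensional commutative formal group over $\cO$ whose reduction has finite height $h$. We work with the normalized differential
\begin{equation}\label{eq:normal}
\omega=dz=\sum_{i\ge0}b_iw^i\,dw,\qquad b_0=1,\quad b_i\in\cO.
\end{equation}
Other choices of $\omega$ are dealt with in Remark \ref{rem:scale}. The logarithm $z$ lies in $A$. It vanishes at the torsion points and is invariant under translation by them.

\subsection{The period lattice}
By Cartier duality \cite[\S\S2, 4]{Ta}, restriction to torsion points is an isomorphism
\[
\Hom_\cO(G,\Gm)\xrightarrow{\ \sim\ }\Hom(G[p^\infty],\mu_{p^\infty})\simeq\Z_p^h.
\]
The homomorphisms $G\to\Gm$ are the power series $t_x=e^{xz}\in\cO[[w]]$ with $x\in\Lambda$. Hence $\Lambda$ is a compact subgroup of $\cO$, free of rank $h$ over $\Z_p$, and $(x,P)\mapsto t_x(P)$ is a perfect pairing between $\Lambda/p^n\Lambda$ and $G[p^n]$. The Fourier coefficients of a locally constant function $\phi$ on $\Lambda$ are defined by the finite sum
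\[
\phi(x)=\sum_{P\in G[p^\infty]}\hat\phi(P)\,t_x(P).
\]
For a subgroup $H\subset G$ of finite order $q$, with annihilator $H^\perp\subset\Lambda$, we have
\begin{equation}\label{eq:orth}
\1_{H^\perp}(x)=\frac1q\sum_{P\in H}t_x(P).
\end{equation}
In particular $G[p]^\perp=p\Lambda$.

\subsection{A functional calculus}\label{subsec:calculus}
The following is the inverse Fourier transform of \cite{ST,GHH,KS}, in an explicit form close to that of \cite[\S4]{BK}. We need it as a statement about operators on Banach spaces.

On the subgroup $G_0=\{|w|\le|p|^2\}$ the function $z$ is a coordinate, and $|z|=|w|$. Put $G_n=[p^n]^{-1}G_0$. By Weierstrass preparation, $[p^n]\colon G_n\to G_0$ is finite of degree $p^{hn}$; it is an \'etale Galois cover with group $G[p^n]$. The affinoids $G_n$ increase, and every closed disc in $G$ lies in one of them. So $A=\varprojlim A_n$, where $A_n$ is the Banach algebra of analytic functions on $G_n$ with its supremum norm.

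Put $\epsilon_n=|p|^{n-2}$. The $G[p^n]$-invariants of $A_n$ form the algebra $T_n$ of power series in $z$ converging for $|z|\le\epsilon_n^{-1}$. On $T_n$ the operator $\partial$ has norm at most $\epsilon_n$. Decomposing under $G[p^n]$ gives a topological direct sum
\[
A_n=\bigoplus_{a\in\Lambda/p^n\Lambda}t_aT_n.
\]
Let $U_n=\Lambda+p^{n-2}\cO$, a finite disjoint union of closed discs of radius $\epsilon_n$. For $f$ analytic on $U_n$, define
\begin{equation}\label{eq:calculus}
f(\partial)(t_aF)=t_a\sum_{j\ge0}\frac{f^{(j)}(a)}{j!}\,\partial^jF\qquad(a\in\Lambda,\ F\in T_n).
\end{equation}
The series converges. It does not depend on the representative $a$: for $b\in p^n\Lambda$ we have $|b|\le\epsilon_n$, $t_b\in T_n^\times$ and $t_b^{-1}\partial t_b=\partial+b$ as operators. Thus $f\mapsto f(\partial)$ is a continuous algebra homomorphism into the bounded operators on $A_n$, and it sends $x$ to $\partial$. These operators commute with translation by $G[p^n]$. Taking $f(x)=(x+y)^{-1}$, which is bounded by $\epsilon_n^{-1}$ on $U_n$ when $y\notin U_n$, we find that
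\begin{equation}\label{eq:resolvent}
(\partial+y)^{-1}\text{ exists on $A_n$ and is bounded uniformly for }y\notin U_n.
\end{equation}

Formula \eqref{eq:calculus} is compatible with the restrictions $A_{n+1}\to A_n$. A locally analytic function $f$ on a neighbourhood of $\Lambda$ in $\C_p$ is analytic on $U_n$ for large $n$, so $f(\partial)$ acts on $A$. This includes the locally constant functions on $\Lambda$, extended so as to be constant on each disc of $U_n$. For $F\in A$ define the distribution $\mu_F$ by
\[
\int f\,\mu_F=\big(f(\partial)F\big)(0).
\]

\begin{prop}\label{prop:fourier}
Let $F\in A$, and let $f$ be locally analytic near $\Lambda$.
\begin{enumerate}
\item[(i)] $\int f\,\mu_{\partial F}=\int xf\,\mu_F$ and $\int f\,\mu_{zF}=\int f'\,\mu_F$.
\item[(ii)] If $\phi$ is locally constant, then $\phi(\partial)F=\sum_P\hat\phi(P)F_P$ and $\mu_{\phi(\partial)F}=\phi\mu_F$. In particular $\int\phi\,\mu_F=\sum_P\hat\phi(P)F(P)$.
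\item[(iii)] For $c\in\Z_p^\times$, $\int f(x)\,\mu_{F\circ[c]}(x)=\int f(cx)\,\mu_F(x)$.
\end{enumerate}
\end{prop}
\begin{proof}
It suffices to check these on the summands $t_aT_n$. Part (i) follows from multiplicativity and $f(\partial)z=zf(\partial)+f'(\partial)$. For (ii), $\phi(\partial)$ acts on $t_aT_n$ by the scalar $\phi(a)$, and translation by $P\in G[p^n]$ acts by $t_a(P)$. For (iii), composition with $[c]$ sends $t_aF(z)$ to $t_{ca}F(cz)$.
\end{proof}

\subsection{The distribution $\beta_\ell$}
Let $\ell$ be a logarithmic coordinate; under \eqref{eq:normal} this means $\ell=\log_pw+g$ with $g\in A$ and $g(0)=0$. Put $\beta_\ell=\mu_{z\partial\ell}$. The function $z\,\partial\ell$ equals $1$ at the origin and $0$ at the other torsion points. Hence $\int\phi\,\beta_\ell=\hat\phi(0)$ for locally constant $\phi$.

Suppose $\phi(0)=0$. For large $n$, the function $\log_px$ is analytic on the discs of $U_n$ where $\phi\ne0$. So are the functions $\chx x^t$ for $t\in\Z_p$, and there $\chx x^t=\exp(t\log_px)$ when $t$ is small. It follows that $(s-1)\zeta_\ell(s,\phi)$ is locally analytic on $\Z_p$, and that
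\begin{equation}\label{eq:laurent}
\zeta_\ell(s,\phi)=\frac{\hat\phi(0)}{s-1}-\int\phi(x)\log_px\ \beta_\ell(x)+O(s-1).
\end{equation}

\begin{lem}\label{lem:regularize}
Let $c\in\Z_p^\times$. Then $g_c=\ell\circ[c]-\ell$ lies in $A$, we have $g_c(0)=\log_pc$, and
\[
\int\big(f(cx)-f(x)\big)\,\beta_\ell(x)=\int xf'(x)\,\mu_{g_c}(x).
\]
\end{lem}
\begin{proof}
The series $[c](w)/w$ is a unit with constant term $c$, which gives the first two claims. Since $(z\,\partial\ell)\circ[c]-z\,\partial\ell=z\,\partial g_c$, the last follows from Proposition \ref{prop:fourier}(i) and (iii).
\end{proof}

\begin{rem}\label{rem:scale}
Replace $(\omega,\ell)$ by $(\lambda\omega,\ell+\log_p\lambda)$ with $\lambda\in\C_p^\times$. The function $z\,\partial\ell$ on $G$ is unchanged, while $\Lambda$, $\phi$ and $\beta_\ell$ are transported by $x\mapsto x/\lambda$. This multiplies $\zeta_\ell(s,\phi\tau^k)$ by $\tau(\lambda)^{-k}\chx\lambda^{s-1}$. The value at $s=1-k\ne1$ is therefore multiplied by $\lambda^{-k}$, and for $k=0$ the constant term at $s=1$ increases by $\hat\phi(0)\log_p\lambda$. The right sides in Theorems \ref{thm:A} and \ref{thm:B} change in the same way, by homogeneity and because $\sum_{P\ne0}\hat\phi(P)=-\hat\phi(0)$. (In Theorem \ref{thm:A}(iii), adding a constant to $\log_pD_H$ has no effect, as the proof will show.) So \eqref{eq:normal} entails no loss of generality.
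\end{rem}

\subsection{The logarithm of the $\sigma$-function}
Let $G$ be the formal group of $E$. Then $w^2\wp\in A$, and $\wp\,dz$ has no residue at the origin. Hence $Z\in w^{-1}A$. The form $Z\,dz-dw/w$ is analytic on $G$, so there is a unique logarithmic coordinate $\ell_E$ with $\partial\ell_E=Z$. Near the origin it equals $\log_p\sigma(z)$. We put $\beta_E=\beta_{\ell_E}$, so that
\[
\zeta_{p,E}(s,\tau^i)=\zeta_{\ell_E}(s,\1_{\Lambda\setminus p\Lambda}\tau^i).
\]
For an integer $c>1$ prime to $p$, let $\psi_c=\sigma(cz)/\sigma(z)^{c^2}$ be the division polynomial. It is a rational function on $E$ with divisor $E[c]-c^2(0)$, and $E[c]\cap G=\{0\}$. We have
\begin{equation}\label{eq:division}
\ell_E\circ[c]-c^2\ell_E=\log_p\psi_c\quad\text{on }G\setminus\{0\},
\end{equation}
since both sides lie in $(1-c^2)\log_pw+A$ and they agree near the origin.

\begin{rem}\label{rem:klein}
Let $P\ne0$ be a torsion point of $G$ and choose $c$ with $cP=P$. Then \eqref{eq:division} gives $(1-c^2)\ell_E(P)=\log_p\psi_c(P)$. The Klein form $\mathfrak k(P)$ of \cite[Chapter 2]{KL} satisfies $\mathfrak k(P)^{1-c^2}=\psi_c(P)$ up to a root of unity. Hence $\ell_E(P)=\log_p\mathfrak k(P)$.
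\end{rem}

\begin{rem}\label{rem:mellin}
For $\ell=\ell_E$ we have $\partial^2g_c=\wp-c^2\wp\circ[c]$. With $\kappa(x)=\tau^i(x)\chx x^{1-s}$, Lemma \ref{lem:regularize} gives
\[
(1-\kappa(c))\,\zeta_{p,E}(s,\tau^i)=\int_{\Lambda\setminus p\Lambda}\kappa(x)x^{-2}\,\mu_{\wp-c^2\wp\circ[c]}(x).
\]
So \eqref{eq:zetaE} is the Mellin transform of the distribution attached to the regularized $\wp$-function, as in \cite{Ka77b,GHH}, with the auxiliary factor removed.
\end{rem}

\section{Interpolation at the integers $s\ne1$}\label{sec:interpol}

\subsection{Formal groups}
The primitives $\partial^{-j}\ell$ exist by induction on $j$, because $z^j\,\partial w/w\in A$ for $j\ge1$. They are unique up to a polynomial in $z$. This ambiguity does not affect \eqref{eq:B2}, since $z(P)=0$ and $\sum_P\hat\phi(P)=\phi(0)=0$.

\begin{prop}\label{prop:interpol}
Formula \eqref{eq:B2} holds for all $k\ne0$.
\end{prop}
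\begin{proof}
We must show that $\int\phi(x)x^k\beta_\ell(x)=k\sum_P\hat\phi(P)\,\partial^k\ell(P)$.

Let $k>0$. We have $\partial^k(z\,\partial\ell)=z\,\partial^{k+1}\ell+k\,\partial^k\ell$. Its value at a torsion point $P\ne0$ is $k\,\partial^k\ell(P)$. The same is true at $P=0$ with our convention, since $\partial^{k+1}\ell$ has no term in $z^{-1}$. Now apply Proposition \ref{prop:fourier}(i) and (ii).

Let $k<0$. Choose $c\in\Z_p^\times$ of infinite order which fixes every point in the support of $\hat\phi$, so that $\phi(cx)=\phi(x)$. In $F=c^k(\partial^k\ell)\circ[c]-\partial^k\ell$ the singular terms cancel. Thus $F\in A$ and $\partial^{-k}F=g_c$. By Lemma \ref{lem:regularize},
\[
(c^k-1)\int\phi\,x^k\beta_\ell=k\int\phi\,x^k\mu_{g_c}=k\int\phi\,\mu_F=k(c^k-1)\sum_P\hat\phi(P)\,\partial^k\ell(P).\qedhere
\]
\end{proof}

\subsection{The case of elliptic curves}\label{subsec:interpolE}
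\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
For $k\ge1$ the constant term of $\partial^{k-1}Z$ is $-\BH_k/k$. By \eqref{eq:orth} and Proposition \ref{prop:interpol},
\[
\zeta_{p,E}(1-k,\tau^k)=\Big(1-\frac1q\Big)\frac{\BH_k}k+\frac1q\sum_{0\ne P\in H}\partial^{k-1}Z(P).
\]
As $Z$ is odd and $\partial Z=-\wp$, this settles $k=1,2$. The Weierstrass function of $(E/H,\omega_H)$ differs from $\sum_{P\in H}\wp_P$ by a constant, since the two have the same principal parts. For $k\ge3$, comparing coefficients of $z^{k-2}$ gives
\[
\frac{\BH_k(E/H,\omega_H)}k=\frac{\BH_k}k-\sum_{0\ne P\in H}\partial^{k-1}Z(P),
\]
and the assertion follows.
\end{proof}

\section{Computations with the binomial polynomials}\label{sec:zeros}

In this section $\beta=\beta_{\log_pw}$. Let $H\subset G$ be any finite subgroup, possibly trivial, and let $q$ now denote its order. Put
\[
v=\prod_{P\in H}w_P\in\cO[[w]],\qquad v_0=\prod_{0\ne P\in H}w(P),\qquad\theta=\frac{\partial v}v.
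\]
The function $v$ is $H$-invariant. Its zeros are the points of $H$, they are simple, and $v=v_0z+O(z^2)$. Define polynomials $C^H_M(y)$ by the formal expansion
\[
e^{yz}=\sum_{M\ge0}C_M^H(y)\,v^M.
\]
Then $C^H_M$ has degree $M$ and leading coefficient $1/(M!\,v_0^M)$. For trivial $H$ we write $C_M$, and we put $C_M=0$ for $M<0$.

\subsection{Distribution of the zeros}

\begin{thm}\label{thm:zeros}
Let $f$ be locally analytic near $\Lambda$. As the positive integer $M$ tends to $0$ in $\Z_p$, the zeros of $C^H_M$ eventually lie in any given $U_n$, and
\[
\frac1{qM}\sum_{C^H_M(-a)=0}f(a)=\int_{H^\perp}f\,\beta+O(M),
\]
where zeros are counted with multiplicity. In particular, for $y\in\C_p\setminus\Lambda$,
\begin{equation}\label{eq:logC}
\int_{H^\perp}\log_p(x+y)\,\beta(x)=\lim_{|M|\to0}\frac1{qM}\log_p\big(M!\,v_0^M\,C^H_M(y)\big).
\end{equation}
\end{thm}

For $F$ meromorphic at the origin, consider the formal residue
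\[
I(F)=\res_{z=0}\big(e^{yz}v^{-M}F\,dz\big).
\]
We have $I(\theta)=C^H_M(y)$, and differentiation in $y$ gives $I(z\theta)=(C^H_M)'(y)$. Exact forms have no residue, so
\begin{equation}\label{eq:exact}
I\big((\partial+y-M\theta)F\big)=0;\qquad\text{in particular}\quad yI(1)=M\,C^H_M(y).
\end{equation}

\begin{lem}\label{lem:perturb}
Fix $n$ with $H\subset G[p^n]$, and let $A_n^H$ be the space of $H$-invariants in $A_n$. If $|M|$ is sufficiently small, then for all $y\notin U_n$ and $F\in A_n^H$ we have $C^H_M(y)\ne0$ and
\[
\frac{I(F)}{M\,C^H_M(y)}=\big((\partial+y)^{-1}F\big)(0)+\eta,\qquad|\eta|\le\kappa\,|M|\,\|F\|.
\]
The constant $\kappa$ and the required bound on $|M|$ are independent of $y$ and $F$.
\end{lem}
\begin{proof}
For $F\in A_n^H$ the function $F-F(0)$ vanishes on $H$, so it lies in the closed ideal $vA_n$. By the open mapping theorem,
\[
KF=\theta\cdot\big(F-F(0)\big)
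\]
defines a bounded operator on $A_n^H$. Equation \eqref{eq:exact} can be rewritten as
\[
I\big((\partial+y-MK)F_1\big)=M\,C^H_M(y)\,F_1(0)\qquad(F_1\in A_n^H).
\]
The operator $(\partial+y)^{-1}$ preserves $A_n^H$. By \eqref{eq:resolvent} and a geometric series, $\partial+y-MK$ is invertible on $A_n^H$ for small $|M|$, and its inverse is $(\partial+y)^{-1}+O(M)$ uniformly in $y\notin U_n$. Taking $F_1=(\partial+y-MK)^{-1}F$, we get $I(F)=M\,C^H_M(y)F_1(0)$. Since $I(v^{M-1})=1/v_0\ne0$, this forces $C^H_M(y)\ne0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Take $n$ so large that $H\subset G[p^n]$ and that $f$ and $\1_{H^\perp}$ are analytic on $U_n$. For small $|M|$ the zeros lie in $U_n=-U_n$ by Lemma \ref{lem:perturb}. The function $z\theta$ is the sum of the translates of $z\,\partial w/w$ by $H$. Hence $\mu_{z\theta}=q\1_{H^\perp}\beta$ by \eqref{eq:orth} and Proposition \ref{prop:fourier}(ii). It is therefore enough to show that the continuous functional
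\[
\nu(f)=\frac1M\sum_{C^H_M(-a)=0}f(a)-\int f\,\mu_{z\theta}
\]
on the analytic functions on $U_n$ has norm at most a constant times $|M|$.

Lemma \ref{lem:perturb} with $F=z\theta$ says that $|\nu((x+y)^{-1})|\le\kappa'|M|$ for all $y\notin U_n$, where $\kappa'=\kappa\|z\theta\|$. Let $V_i$ be the discs making up $U_n$, with centres $a_i$, and put $m_{ij}=\nu\big(\1_{V_i}\cdot(x-a_i)^j\big)$. For $y\notin U_n$,
\[
\nu\Big(\frac1{y-x}\Big)=\sum_i\sum_{j\ge0}\frac{m_{ij}}{(y-a_i)^{j+1}}.
\]
Consider a circle $|y-a_i|=\epsilon$, with $\epsilon\in p^\Q$ slightly larger than $\epsilon_n$. It is disjoint from $U_n$, and the sums belonging to the other discs are analytic on $|y-a_i|\le\epsilon$. So the $m_{ij}$ are Laurent coefficients on this circle, and Cauchy's inequality gives $|m_{ij}|\le\kappa'|M|\epsilon^{j+1}$. Letting $\epsilon\to\epsilon_n$ yields $\|\nu\|\le\kappa'\epsilon_n|M|$.

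For \eqref{eq:logC}, take $f(x)=\log_p(x+y)$ and use $\prod_a(y+a)=M!\,v_0^MC^H_M(y)$.
\end{proof}

\subsection{Residues on an annulus}\label{subsec:annulus}
Fix $r\in p^\Q$ with $\max_{P\in H}|w(P)|<r<1$. Let $\mathcal B$ be the Banach algebra of bounded analytic functions on the annulus $r\le|w|<1$. Its norm is $\|\sum_ja_jw^j\|=\sup_j|a_j|\max(1,r^j)$.

For an analytic form on the circle $|w|=r$, let $\Res$ be its coefficient of $dw/w$. It vanishes on exact forms. If the form is meromorphic on $|w|\le r$, then $\Res$ is the sum of its residues there. Translation by $H$ preserves the circle and preserves $\Res$. Indeed this is clear for meromorphic forms, and these are dense.

Choose $d\ge0$ with $p^{2/p^d}\le r^{-1}$. Call $y\in\C_p$ \emph{small} if $|y|\le|p|^d$ and $|yz|\le|p|^2$ on the disc $|w|\le r$. For small $y$ the series $\sum_k(yz)^k/k!$ converges uniformly on this disc. So $e^{yz}$ is analytic there, is $H$-invariant, and equals $1$ on $H$.

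From now on $N=p^m$, and $\lim_N$ means the limit as $m\to\infty$.

\begin{prop}\label{prop:ratio}
Let $y\notin\Lambda$ be small, and suppose $F_N\to F$ in $\mathcal B$. Then
\[
\lim_N\frac{\Res(e^{yz}w^{-N}F_N\,dz)}{C_N(y)}=\Res(e^{yz}F\,dz).
\]
\end{prop}
\begin{proof}
Choose $n$ with $y\notin U_n$, and put $\rho_j=C_{N+j}(y)/C_N(y)$ for $j\in\Z$. Apply Lemma \ref{lem:perturb} to the trivial subgroup and to the functions $w^{i-1}\partial w\in\cO[[w]]$ for $i\ge1$, which have norm at most $1$. Since $I(w^{i-1}\partial w)=C_{N-i}(y)$, we obtain
\begin{equation}\label{eq:negative}
\rho_j=O(N)\quad\text{uniformly for }j<0.
\end{equation}
We may thus assume $|\rho_j|\le1$ for all $j\le0$. The identity $d(e^{yz})=ye^{yz}\omega$ gives the recurrence
\begin{equation}\label{eq:recurrence}
k\,C_k(y)=y\sum_{i\ge0}b_i\,C_{k-1-i}(y).
\end{equation}
Divide it by $C_N(y)$ and take $k=N+j$. By \eqref{eq:negative} and induction on $j$, we get $\lim_N\rho_j=C_j(y)$ for each $j\ge0$.

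The recurrence also gives, for $j\ge1$,
\[
|\rho_j|\le\prod_{k=N+1}^{N+j}\max\big(1,|p^d/k|\big)=p^{\sum_{i>d}n_i},
\]
where $n_i$ is the number of multiples of $p^i$ in $(N,N+j]$. If $i\le m$, then $n_i\le j/p^i$. If $i>m$ and $n_i\ne0$, then $j\ge N$, so $n_i\le2j/p^i$. Hence $\sum_{i>d}n_i\le2j/p^d$, and
\begin{equation}\label{eq:positive}
|\rho_j|\le r^{-j}\quad\text{for all }j\ge0.
\end{equation}

Write $F\,dz=\sum_{j\in\Z}a_jw^{-j}\,dw/w$. Then $|a_j|\max(1,r^{-j})\le\|F\|$, and $|a_j|r^{-j}\to0$ as $j\to+\infty$. We have
\[
\frac{\Res(e^{yz}w^{-N}F\,dz)}{C_N(y)}=\sum_{j\in\Z}a_j\rho_j.
\]
By \eqref{eq:negative} and \eqref{eq:positive}, this sum is bounded by $\|F\|$ and tends to $\sum_{j\ge0}a_jC_j(y)=\Res(e^{yz}F\,dz)$. The same bound, applied to $F_N-F$, finishes the proof.
\end{proof}

\section{The non-critical point $s=1$}\label{sec:limit}

\subsection{A generating series}
Keep the notation of \S\ref{sec:zeros}. For a function $F$ put
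\[
F^\diamond=F-\frac1q\sum_{P\in H}F_P.
\]
On $A$ this is the operator $\1_{\Lambda\setminus H^\perp}(\partial)$. Since $w_P\equiv w$ modulo $w(P)\cO[[w]]$, the function $u=v/w^q$ satisfies $\|u-1\|<1$ in $\mathcal B$. Therefore
\[
L=(\log_pw)^\diamond=-\frac1q\log_pu
\]
belongs to $\mathcal B$. It follows that $\ell^\diamond$ is analytic on the annulus for every logarithmic coordinate $\ell$. The translates of $\ell^\diamond$ by $H$ sum to zero. As $\Res$ is translation invariant,
\begin{equation}\label{eq:trace}
\Res(F\,\ell^\diamond\,dz)=0\quad\text{for every $H$-invariant analytic function $F$ on }|w|=r.
\end{equation}

The next identity gives the constant term at $s=1$ together with the values at all integers $s\ge2$.

\begin{thm}\label{thm:series}
Let $\ell$ be a logarithmic coordinate and $H\subset G$ a subgroup of finite order $q$. For all $y$ sufficiently close to $0$,
\begin{equation}\label{eq:series}
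\int_{\Lambda\setminus H^\perp}\log_p(x+y)\,\beta_\ell(x)=-\Big(1-\frac1q\Big)\gamma_p-\frac1q\sum_{0\ne P\in H}\ell(P)+\frac y2\Res\big(e^{yz}(\ell^\diamond)^2dz\big).
\end{equation}
\end{thm}

In the following two lemmas, $N=p^m$ and $M=N/q$.

\begin{lem}\label{lem:factorial}
We have $\lim_NN^{-1}\log_p(N!/M!)=-(1-1/q)\gamma_p$.
\end{lem}
\begin{proof}
Let $S_m$ be the sum of $\log_pa$ over the integers $1\le a\le p^m$ prime to $p$. The classical limit expression for the $p$-adic Euler constant \cite{Di,Ko} is $\lim_mp^{-m}S_m=-(1-1/p)\gamma_p$. Since $\log_pp=0$, we have $S_m=\log_p\big((p^m)!/(p^{m-1})!\big)$. If $q=p^a$, the required limit is therefore $-(1-1/p)\gamma_p\sum_{0\le i<a}p^{-i}=-(1-1/q)\gamma_p$.
\end{proof}

\begin{lem}\label{lem:compare}
If $y\notin\Lambda$ is small, then
\[
\lim_N\frac1N\log_p\frac{C_N(y)}{C^H_M(y)}=\frac y2\Res(e^{yz}L^2dz).
\]
\end{lem}
\begin{proof}
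The form $e^{yz}v^{-M}dz$ on $|w|\le r$ is $H$-invariant, and its poles are the $q$ points of $H$. By \eqref{eq:exact}, applied to $H$ and to the trivial subgroup,
\[
\Res(e^{yz}v^{-M}dz)=\frac NyC^H_M(y),\qquad\Res(e^{yz}w^{-N}dz)=\frac NyC_N(y).
\]
Moreover $\Res(e^{yz}v^{-M}L\,dz)=0$ by \eqref{eq:trace}. For large $m$ we have $v^{-M}=w^{-N}u^{-M}=w^{-N}\exp(NL)$. Hence
\[
\frac Ny\big(C_N(y)-C^H_M(y)\big)=\Res\Big(e^{yz}\big(w^{-N}-v^{-M}+NLv^{-M}\big)dz\Big)=N^2\Res(e^{yz}w^{-N}F_N\,dz),
\]
where
\[
F_N=\frac{1-\exp(NL)+NL\exp(NL)}{N^2}=\sum_{j\ge2}\frac{j-1}{j!}N^{j-2}L^j.
\]
Now $F_N\to L^2/2$ in $\mathcal B$. By Proposition \ref{prop:ratio},
\[
\lim_N\frac1N\Big(1-\frac{C^H_M(y)}{C_N(y)}\Big)=\frac y2\Res(e^{yz}L^2dz),
\]
and the lemma follows on taking logarithms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}]
First let $\ell=\log_pw$, and let $y\notin\Lambda$ be small. Subtract \eqref{eq:logC} for $H$ from \eqref{eq:logC} for the trivial subgroup. The left side of \eqref{eq:series} becomes
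\[
\lim_N\Big[\frac1N\log_p\frac{N!}{M!}-\frac1q\log_pv_0+\frac1N\log_p\frac{C_N(y)}{C^H_M(y)}\Big],
\]
which equals the right side by Lemmas \ref{lem:factorial} and \ref{lem:compare}. Both sides of \eqref{eq:series} are analytic in $y$ near $0$, and $\C_p\setminus\Lambda$ is dense. So the identity holds for all $y$ near $0$.

Now let $\ell=\log_pw+g$, with $g\in A$ and $g(0)=0$. We show that adding $g$ changes both sides equally. For $y$ near $0$, put $f(x)=\1_{\Lambda\setminus H^\perp}(x)/(x+y)$ and $F=f(\partial)g\in A$. Then $(\partial+y)F=g^\diamond$ and $F^\diamond=F$. By Proposition \ref{prop:fourier}(i), the left side changes by
\[
\int_{\Lambda\setminus H^\perp}\frac x{x+y}\,\mu_g(x)=g^\diamond(0)-yF(0).
\]
Since $e^{yz}(g^\diamond)^2$ has no poles, the right side changes by $g^\diamond(0)+y\Res(e^{yz}Lg^\diamond dz)$. Finally, $dL=dw/w-q^{-1}dv/v$, so
\[
\Res(e^{yz}Lg^\diamond dz)=\Res\big(L\,d(e^{yz}F)\big)=-\Res(e^{yz}F\,dL)=-F^\diamond(0)=-F(0).\qedhere
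\]
\end{proof}

\subsection{The limit formula for formal groups}

\begin{thm}\label{thm:limit}
Formula \eqref{eq:B1} holds for every locally constant $\phi$ with $\phi(0)=0$.
\end{thm}
\begin{proof}
By \eqref{eq:laurent}, we must prove the vanishing of the linear functional
\[
\delta(\phi)=\int\phi(x)\log_px\ \beta_\ell(x)+\hat\phi(0)\gamma_p-\sum_{P\ne0}\hat\phi(P)\,\ell(P).
\]
Theorem \ref{thm:series} at $y=0$, together with \eqref{eq:orth}, says that $\delta(\1_{\Lambda\setminus H^\perp})=0$ for every finite subgroup $H$.

Let $c\in\Z_p^\times$ and $\phi_c(x)=\phi(cx)$, so that $\hat\phi_c(cP)=\hat\phi(P)$. Lemma \ref{lem:regularize} with $f=\phi\log_p$ gives
\[
\int(\phi_c-\phi)\log_px\ \beta_\ell+\hat\phi(0)\log_pc=\int\phi\,\mu_{g_c}=\hat\phi(0)\log_pc+\sum_{P\ne0}\hat\phi(P)\big(\ell(cP)-\ell(P)\big).
\]
Thus $\delta(\phi_c)=\delta(\phi)$. Averaging over the finite orbit of $\phi$, we may assume that $\phi$ is $\Z_p^\times$-invariant. Then $\hat\phi(P)$ depends only on the cyclic group generated by $P$. So $\hat\phi$ is a linear combination of indicator functions of finite cyclic subgroups, and $\phi=\sum_Hc_H\1_{H^\perp}$ by \eqref{eq:orth}. As $\sum_Hc_H=\phi(0)=0$, we have $\phi=-\sum_Hc_H\1_{\Lambda\setminus H^\perp}$, whence $\delta(\phi)=0$.
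\end{proof}

This completes the proof of Theorem \ref{thm:B}.

\subsection{The limit formula for elliptic curves}\label{subsec:elliptic-limit}
\begin{proof}[End of the proof of Theorem \ref{thm:A}]
Take $\ell=\ell_E$, $H=G[p]$ and $\phi=\1_{\Lambda\setminus p\Lambda}$. Theorem \ref{thm:limit} reads
\[
\zeta_{p,E}(s)=\Big(1-\frac1q\Big)\Big[\frac1{s-1}+\gamma_p\Big]+\frac1q\sum_{0\ne P\in H}\ell_E(P)+O(s-1).
\]
Lemma \ref{lem:product} evaluates the sum and gives (i).

For (iii), compare the coefficients of $y^k$ in \eqref{eq:series}. We get
\begin{equation}\label{eq:positivevalues}
\zeta_{p,E}(1+k,\tau^{-k})=\frac1k\int_{\Lambda\setminus p\Lambda}x^{-k}\beta_E(x)=\frac{(-1)^{k-1}}{2(k-1)!}\Res\big(z^{k-1}(\ell_E^\diamond)^2dz\big).
\end{equation}
For $0\ne P\in H$ we have, as meromorphic functions on $G$,
\[
\frac{\partial\wp}{\wp-\wp(P)}=Z_P+Z_{-P}-2Z.
\]
Indeed both sides are odd, and their derivatives agree by the addition theorem for $\wp$. Summing over $P$ gives $\partial D_H/D_H=-2q\,\partial\ell_E^\diamond$. Comparison of divisors shows that $D_H/u^2$ is a unit of $A$, so $\log_pD_H$ is analytic on the annulus. Hence it differs from $-2q\,\ell_E^\diamond$ by a constant. By \eqref{eq:trace} and $\Res(z^{k-1}dz)=0$, adding a constant to $\ell_E^\diamond$ does not change \eqref{eq:positivevalues}. This proves (iii).

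In the supersingular case $H=E[p]$, and $[p]$ identifies $(E/H,\omega_H)$ with $(E,\omega/p)$. So $\Delta(E/H,\omega_H)=p^{12}\Delta(E,\omega)$ and $\BH_k(E/H,\omega_H)=p^k\BH_k$. Also $\sum_{0\ne P\in E[p]}\wp(P)=0$, this sum being a modular form of weight two and level one. The last assertions of the theorem follow.
\end{proof}

\subsection{A von Staudt--Clausen theorem}\label{subsec:staudt}
\begin{proof}[Proof of Corollary \ref{cor:C}]
Put $q=p^2$. By Honda's theorem \cite[Theorem 9]{Ho}, the formal group of $E$ has a coordinate $w$ over $\Z_p$ in which $z=\sum_{n\ge0}(-p)^{-n}w^{q^n}$. It is thus a Lubin--Tate group for the unramified quadratic extension of $\Q_p$. For such a group, every $x\in\Lambda\setminus p\Lambda$ has valuation $\frac1{p-1}-\frac1{q-1}=\frac p{q-1}<1$; see \cite[Appendix]{ST} or \cite[\S2]{BK}.

For these $x$, the number $C_q(x)=x^q/q!-x/p$ is integral while $x/p$ is not. Hence $px^{q-1}/q!\in1+\fm$. By Wilson's theorem $q!/p^{p+1}\equiv1\bmod p$. So $\tau(x)^{q-1}=p^p$ on $\Lambda\setminus p\Lambda$. When $q-1$ divides $k$, Theorem \ref{thm:A} therefore gives
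\[
(1-p^{k-2})\frac{\BH_k}{p^{kp/(q-1)}}=k\,\zeta_{p,E}(1-k).
\]
The right side is a locally analytic function of $k\in\Z_p$, and its first two Taylor coefficients at $0$ are given by \eqref{eq:FLFss}. Since $k\ge3$ and $p^{k-2}=O(k^2)$, the corollary follows.
\end{proof}

\begin{rem}
Put $X_k=-(1-p^{-2})^{-1}p^{-kp/(p^2-1)}\BH_k$. The corollary says that $(X_k-1)/k$ tends to $\frac1{12}\log_p\Delta-\gamma_p$ as $|k|\to0$. Here are two numerical illustrations.

For Hurwitz's curve $y^2=x^3-x$ and $p=3$, we have $\Delta=64$ and $X_{24}=-2^{20}\cdot7^3\cdot11^2\cdot19/65$. Both $(X_{24}-1)/24$ and the limit are congruent to $3$ modulo $3^3$.

For $y^2+y=x^3$ and $p=2$, we have $\Delta=-27$ and $X_{24}=-3^{10}\cdot5^3\cdot11^2\cdot17/91$. Both $(X_{24}-1)/24$ and the limit are congruent to $111$ modulo $2^8$.
\end{rem}

\appendix

\section{A product of division values}\label{app}

The following is a form of the classical distribution relation for Klein forms \cite[Chapter 2]{KL}. We include a proof in our normalization.

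\begin{lem}\label{lem:product}
Let $H$ be a subgroup of finite order $q$ in the formal group of $E$. Then
\[
\sum_{0\ne P\in H}\ell_E(P)=-\frac1{12}\log_p\frac{\Delta(E,\omega)^q}{\Delta(E/H,\omega_H)}.
\]
\end{lem}
\begin{proof}
Let $c>1$ be prime to $p$. The rational function $\Theta_E=\Delta(E,\omega)^{c^2-1}\psi_c^{-12}$ does not depend on $\omega$. We claim that
\begin{equation}\label{eq:norm}
\prod_{P\in H}\Theta_E(Q+P)=\Theta_{E/H}(Q\bmod H).
\end{equation}
This identity is algebraic and is compatible with composition of isogenies. So it suffices to prove it over $\C$ for $H$ of order $p$, where we may take $E=\C^\times/\qq^\Z$ and $H=\mu_p$. The product expansions of $\sigma$ and $\Delta$ give $\Theta_E(X)=\vartheta(X,\qq)^{c^2}/\vartheta(X^c,\qq)$, where
\[
\vartheta(X,\qq)=\qq X^{-6}(1-X)^{12}\prod_{n\ge1}(1-\qq^nX)^{12}(1-\qq^n/X)^{12}.
\]
We have $\prod_{\xi\in\mu_p}\vartheta(\xi X,\qq)=\vartheta(X^p,\qq^p)$, and $\xi\mapsto\xi^c$ permutes $\mu_p$. This proves \eqref{eq:norm}.

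The leading term of $\Theta_E$ at the origin is $c^{-12}\Delta(E,\omega)^{c^2-1}z^{12(c^2-1)}$. Comparing leading terms in \eqref{eq:norm} gives
\[
\prod_{0\ne P\in H}\psi_c(P)^{12}=\Big(\frac{\Delta(E,\omega)^q}{\Delta(E/H,\omega_H)}\Big)^{c^2-1}.
\]
Since $[c]$ permutes $H\setminus\{0\}$, equation \eqref{eq:division} shows that the logarithm of the left side is $12(1-c^2)\sum_{0\ne P\in H}\ell_E(P)$. The lemma follows.
\end{proof}

\begin{thebibliography}{Ka77b}

\bibitem[AI]{AI} F.~Andreatta and A.~Iovita, \emph{Katz type $p$-adic $L$-functions for primes $p$ non-split in the CM field}, arXiv:1905.00792.

\bibitem[BFK]{BFK} K.~Bannai, H.~Furusho and S.~Kobayashi, \emph{$p$-adic Eisenstein--Kronecker series for CM elliptic curves and the Kronecker limit formulas}, arXiv:0807.4007.

\bibitem[BK]{BK} K.~Bannai and S.~Kobayashi, \emph{Integral structures on $p$-adic Fourier theory}, arXiv:0804.4338.

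\bibitem[BKT]{BKT} K.~Bannai, S.~Kobayashi and T.~Tsuji, \emph{On the de Rham and $p$-adic realizations of the elliptic polylogarithm for CM elliptic curves}, arXiv:0711.1701.

\bibitem[Box]{Box} J.~Boxall, \emph{A new construction of $p$-adic $L$-functions attached to certain elliptic curves with complex multiplication}, Ann. Inst. Fourier \textbf{36} (1986).

\bibitem[Boy]{Boy} M.~Boyarsky, \emph{$p$-adic gamma functions and Dwork cohomology}, Trans. Amer. Math. Soc. \textbf{257} (1980).

\bibitem[Co]{Co} R.~Coleman, \emph{Dilogarithms, regulators and $p$-adic $L$-functions}, Invent. Math. \textbf{69} (1982).

\bibitem[Di]{Di} J.~Diamond, \emph{The $p$-adic log gamma function and $p$-adic Euler constants}, Trans. Amer. Math. Soc. \textbf{233} (1977).

\bibitem[GHH]{GHH} A.~Graham, P.~van Hoften and S.~Howe, \emph{$p$-adic Fourier theory in families}, arXiv:2507.05374.

\bibitem[Ho]{Ho} T.~Honda, \emph{On the theory of commutative formal groups}, J. Math. Soc. Japan \textbf{22} (1970).

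\bibitem[Ka75]{Ka75} N.~Katz, \emph{The congruences of Clausen--von Staudt and Kummer for Bernoulli--Hurwitz numbers}, Math. Ann. \textbf{216} (1975).

\bibitem[Ka77a]{Ka77a} N.~Katz, \emph{The Eisenstein measure and $p$-adic interpolation}, Amer. J. Math. \textbf{99} (1977).

\bibitem[Ka77b]{Ka77b} N.~Katz, \emph{Formal groups and $p$-adic interpolation}, Ast\'erisque \textbf{41--42} (1977).

\bibitem[Ka81]{Ka81} N.~Katz, \emph{Divisibilities, congruences, and Cartier duality}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981).

\bibitem[KS]{KS} G.~Kings and J.~Sprang, \emph{$p$-adic $L$-functions for Hecke characters of totally imaginary fields}, arXiv:2603.15446.

\bibitem[Ko]{Ko} N.~Koblitz, \emph{Interpretation of the $p$-adic log gamma function and Euler constants using the Bernoulli measure}, Trans. Amer. Math. Soc. \textbf{242} (1978).

\bibitem[KL]{KL} D.~Kubert and S.~Lang, \emph{Modular units}, Springer, 1981.

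\bibitem[Li]{Li} S.~Lichtenbaum, \emph{On $p$-adic $L$-functions associated to elliptic curves}, Invent. Math. \textbf{56} (1980).

\bibitem[ST]{ST} P.~Schneider and J.~Teitelbaum, \emph{$p$-adic Fourier theory}, Doc. Math. \textbf{6} (2001).

\bibitem[Ta]{Ta} J.~Tate, \emph{$p$-divisible groups}, Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967.

\bibitem[Zh]{Zh} L.~Zhao, \emph{On the Bernoulli--Hurwitz periods}, arXiv:2510.17939.

\end{thebibliography}

\end{document}
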